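\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Strange Attractors of Dynamic Systems under Slow Diffusion:\\ The Measures Selected by Nondegenerate Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the zero-noise limits of invariant measures of diffusions when the noise is only required to have a bounded ellipticity ratio. On a stable limit cycle the limit does not depend on the noise. We prove that, among hyperbolic attractors of any dimension, only equilibria and limit cycles have this property. On a hyperbolic attractor with one unstable direction we find all the limits: they are exactly the invariant measures whose conditional measures on unstable curves are doubling. Thus every H\"older equilibrium state is a zero-noise limit, and the limits are dense among the invariant measures. On the Lorenz attractor, and on every singular hyperbolic attractor in dimension three, convergence to the physical measure is destroyed by isotropic noise whose intensity varies by a factor arbitrarily close to one. The results are applied to measurable diffusion coefficients and to systems with rapid switching.
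\end{abstract}

\section{Introduction}\label{sec:1}
An ordinary differential equation
\begin{equation}\label{ode}
dx=b(x)dt,\qquad x\in\R^d,
\end{equation}
usually has many invariant measures. After nondegenerate noise is added there is only one, and an idea going back to Kolmogorov is to let the noise vanish and regard the limit as the measure that is observed. For a stable limit cycle, Holland \cite{Ho} identified this limit as the occupation measure of the cycle. Nguyen, Du and Yin \cite{NDY} reached the same limit for a mixture of rapid switching and slow diffusion, in all three regimes of the two small parameters; see also \cite{DHNY}. In these theorems the form of the noise leaves no trace. It is natural to ask whether this is still so when the cycle is replaced by a strange attractor.

The expected answer is that the noise selects the Sinai--Ruelle--Bowen (SRB) measure. For hyperbolic attractors this was proved by Sinai \cite{Si}, Kifer \cite{K74} and Young \cite{Yo}, and Lorenz-type flows are treated in \cite{K88,MM}. In these works the noise depends regularly on the state, or comes from random smooth maps. Other limits can be produced by degenerate diffusion coefficients \cite{CDJZ}, by kernels that trap the orbit near a cycle \cite{BK}, and in conservative systems that are not ergodic \cite{QSY}. Huang, Ji, Liu and Yi \cite{HJLY} posed the general problem of classifying the invariant measures that survive a vanishing noise. They introduced \emph{normal null families}, that is, diffusion matrices tending to zero with bounded ellipticity ratio, and showed that such families can select a prescribed local attractor. Which measures they can select on a chaotic attractor has, to our knowledge, remained unknown.

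We consider
\begin{equation}\label{sde}
dX^\delta(t)=b(X^\delta(t))dt+\sqrt\delta\,\sigma_\delta(X^\delta(t))dW(t),\qquad I\le a_\delta:=\sigma_\delta\sigma_\delta'\le KI,
\end{equation}
where each $\sigma_\delta$ is smooth and $K$ does not depend on $\delta\in(0,1)$. The drift is left untouched. We call $(a_\delta)$ a \emph{$K$-family}, and call it \emph{isotropic} if $a_\delta$ is scalar. Let $\mu^\delta$ be the invariant probability measure of \eqref{sde}. A weak limit of $\mu^\delta$ along a sequence $\delta\to0$ is a \emph{limit measure}. The results are the following.
\begin{enumerate}[(A)]
\item On a hyperbolic attractor with one unstable direction, an invariant probability measure is a limit measure for some $K$ if and only if its conditional measures on unstable curves are uniformly doubling (Theorem \ref{thm1}). This solves the classification problem, for the families \eqref{sde}, for all dissipative Axiom A flows in $\R^3$ (Theorem \ref{thm4}).
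\item On a singular hyperbolic attractor, such as the Lorenz attractor, convergence to the SRB measure fails for an isotropic $K$-family, however close $K>1$ is to $1$ (Theorem \ref{thm2}). If the attractor has zero volume, it also fails for a generic measurable coefficient that does not depend on $\delta$ (Theorem \ref{thm5}).
\item In any dimension, no attractor with a strong unstable bundle has a noise-independent limit (Theorem \ref{thm3}). Hence the insensitivity to the noise seen in \cite{Ho,NDY} characterizes equilibria and limit cycles among hyperbolic attractors (Theorem \ref{thm4}).
\end{enumerate}
There is no conflict with the classical theorems. In the setting of (A) we also show that the SRB measure is selected whenever $a_\delta$ is asymptotically constant on balls of radius $\sqrt\delta$. In the settings of (B) and (C) we do not describe all limit measures, and in (C) the constant $K$ depends on the flow.

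The mechanism is as follows. The noise received now determines the position on an unstable curve after a time of order $\log(1/\delta)$, and this position is the terminal value of a martingale. Changing the intensity does not move its mean, but it changes its law on every scale. Several tools come from elsewhere. Linearization over logarithmic times goes back to Kifer \cite{K74,K88}. Parabolic measures of nondivergence operators are doubling by Safonov and Yuan \cite{SY}, and can be singular by Fabes and Kenig \cite{FK}. To prescribe the law we use Eldan's stochastic localization \cite{E13,E16}. Part (B) uses the anomalous exponent of Barenblatt's equation \cite{KPV}, and part (C) uses high derivatives in the spirit of Yomdin \cite{Ym}.

Section \ref{sec:2} contains the standing assumption and reduces the problem to the construction of adapted noise intensities. Section \ref{sec:3} proves four estimates for controlled processes. The three classes of attractors are treated in Section \ref{sec:4}. Section \ref{sec:5} gives the applications, and Section \ref{sec:6} discusses the Lorenz equations.

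\section{Assumptions and Preliminary Results}\label{sec:2}
We write $\varphi_t$ for the flow of \eqref{ode}, $A'$ for the transpose of $A$, and $h=\sqrt\delta$. The positive constants $c,C$ may change from line to line, and $p\asymp q$ means $cq\le p\le Cq$. For an interval $I$, $\kappa I$ is the concentric interval of length $\kappa|I|$. The following is assumed throughout.

\begin{asp}\label{asp0}
The field $b$ is $C^\infty$, its derivatives of each order $\ge1$ are bounded, and $x'b(x)\le C-c|x|^2$.
\end{asp}

A compact set $U$ is \emph{trapping} if $U_t:=\varphi_t(U)\subset\operatorname{int}U$ for all $t>0$. Then $\Lambda=\bigcap_{t>0}U_t$ is an \emph{attracting set}. A \emph{hyperbolic attractor} is a hyperbolic stable equilibrium, or a transitive attracting set without equilibria that has a hyperbolic splitting $E^s\oplus\R b\oplus E^u$. It is a limit cycle if $E^u=0$. We use invariant cones, bounded distortion and absolute continuity of stable holonomy without further comment; see \cite{FH,AP}.

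An adapted process $X$ with $\E|X_0|^2<\infty$ is \emph{admissible} if
\begin{equation}\label{adm}
dX_t=b(X_t)dt+h\,dM_t,\qquad dM_t=a_t^{1/2}dW_t,\qquad I\le a_t\le KI,
\end{equation}
with $a_t$ progressively measurable. Estimates for a deterministic starting point will be uniform over admissible processes. They may therefore be applied conditionally at a stopping time. An \emph{occupation limit} of $X$ is a limit point of the tight family $T^{-1}\int_0^T\PP\{X_t\in\cdot\}dt$ as $T\to\infty$. The \emph{frequency} of a random set of times means the expected number of them up to $T$, divided by $T$, in the limit along (a subsequence of) the sequence that defines the occupation limit.

Let $\cS_h$ be the set of probability measures $\nu$ such that, for some Borel $a$ with $I\le a\le KI$,
\begin{equation}\label{fp}
\int\Big(b'\nabla g+\frac{h^2}2\operatorname{trace}(aD^2g)\Big)d\nu=0\qquad\forall g\in C_c^\infty(\R^d).
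\end{equation}
These measures have uniformly bounded second moments. Their limits as $h\to0$ are invariant under $\varphi_t$. Hence the limits are carried by a fixed open ball $B$, and give no mass to $U\setminus\Lambda$ for any trapping $U$. For smooth $a$, the invariant measure of the diffusion is the only probability solution of \eqref{fp}; see \cite{BKRS}.

Gronwall's inequality and the exponential martingale inequality give
\begin{equation}\label{close}
\PP\Big\{\sup_{t\le T}|X_t-\varphi_t(X_0)|\ge r\Big\}\le2d\exp\Big(-\frac{c_Tr^2}{Kh^2}\Big).
\end{equation}
Suppose that $v$ is adapted and $\int_0^Tv_t'a_t^{-1}v_tdt\le\Gamma$. Let $\mathbb Q$ be the Girsanov transform under which $X$ has drift $b+v$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gir}
\PP(E)\ge\mathbb Q(E)^2e^{-\Gamma/h^2},\qquad E\in\F_T.
\end{equation}
In particular, occupation limits have full support.

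\begin{lm}\label{markov}
Fix $h$ and $K$. The set $\cS_h$ is convex and contains all occupation limits. Every $\nu\in\cS_h$ is a weak limit of invariant measures of diffusions with smooth coefficients $I\le a^r\le KI$, $r\to0$. The same holds within the isotropic class. If $\nu$ is an occupation limit of a process with $a_t=a^0(X_t)$ whenever $X_t$ is in an open set $O$, and $a^0$ is continuous, then one can arrange that $a^r\to a^0$ pointwise on $O$.
\end{lm}

\begin{proof}
Equation \eqref{fp} and the bounds on $a$ are linear in the pair $(\nu,a\nu)$, which gives convexity. For an occupation limit, take a joint occupation limit of $(X_t,a_t)$ and let $a(x)$ be the conditional mean of the second coordinate. It\^o's formula gives \eqref{fp}.

Let $k_r$ be the Gaussian kernel of covariance $r^2I$, and put
$$p^r=\nu*k_r,\qquad a^r=\frac{(a\nu)*k_r}{p^r},\qquad b^r=\frac{(b\nu)*k_r}{p^r}.$$
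Then $p^r$ solves \eqref{fp} with coefficients $(b^r,a^r)$, and $\int|b^r-b|^2p^rdx\le Cr^2$. By the superposition principle \cite{Tr}, the martingale problem for $(b^r,a^r)$ has a solution all of whose one-time marginals are $p^r$. Let $P^r_t$ be the semigroup for $(b,a^r)$ and $\nu^r$ its invariant measure. Girsanov's theorem and Pinsker's inequality give
$$\|p^rP_T^r-p^r\|_{TV}\le Cr\sqrt T/h.$$
The Harnack inequality of Krylov and Safonov \cite{KS} gives $P_2^r(x,\cdot)\ge cP_1^r(0,\cdot)$ for $x$ in any fixed ball, with $c$ independent of $r$. With the Lyapunov function $|x|^2$, Harris' theorem \cite{HM} yields $\|p^rP^r_T-\nu^r\|_{TV}\le Ce^{-cT}$ uniformly in $r$. Taking $T=1/r$ shows that $\nu^r\to\nu$. The last assertion holds because $a=a^0$ on $O$ and $\nu$ has full support.
\end{proof}

Part (ii) of the next lemma is a version of the stabilization in \cite{HJLY}.

\begin{lm}\label{flux}
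Let $\Lambda$ be the attracting set of $U$, and let $\nu^h$ be occupation limits of admissible processes. All limits of $\nu^h$ as $h\to0$ are carried by $\Lambda$ in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The basin of $\Lambda$ is dense in $\R^d$.
\item $a_t\le K_1I$ when $X_t\in U_1$, $a_t=KI$ when $X_t\notin U$, and $K$ is large in terms of $K_1$, $U$ and $b$.
\end{enumerate}
\end{lm}

\begin{proof}
In case (i) put $K_1=K$. Apply \eqref{close} on unit intervals, up to the exit from $U_1$. A process starting in $U_2$ is outside $U_2$ at an integer time $T$ with probability at most $CTe^{-c_0/(K_1h^2)}$, where $c_0$ depends only on $U$ and $b$.

For $x\in B$ and $\bar x$ in the basin, the path $\varphi_t(\bar x)+(1-t)(x-\bar x)$, $t\le1$, solves $\dot x=b(x)+v_t$ with $|v_t|\le C|x-\bar x|$. In case (i), take $\bar x$ very close to $x$, from a finite subset of the basin. In case (ii), take $\bar x\in\Lambda$ and switch $v$ off when $X$ first enters $U$, so that $\Gamma\le C/K$. In both cases \eqref{gir} provides an integer $T$ such that a process starting in $B$ is in $U_2$ at time $T$ with probability at least $\frac14e^{-c_0/(2K_1h^2)}$.

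The time average of $\PP\{X_{t+T}\in U_2\}-\PP\{X_t\in U_2\}$ tends to zero. Therefore $\nu^h(B\setminus U_2)\le CTe^{-c_0/(2K_1h^2)}\to0$.
\end{proof}

\section{Probability Estimates for Controlled Intensities}\label{sec:3}
In the first three lemmas $\xi_t=\int_0^t\sqrt{a_s}\,dB_s$, where $B$ is a real Brownian motion and $1\le a_s\le K$. A \emph{strategy} is a choice of $a$ adapted to $B$. If $\tau=T+r^2-t$ and $u=(\xi_t-z)/\sqrt\tau$, then $\tau^{-\alpha}F(u)$ has drift
\begin{equation}\label{drift}
\tfrac12\tau^{-\alpha-1}\big(a_tF''(u)+uF'(u)+2\alpha F(u)\big).
\end{equation}
We begin with a simple form of the doubling property of \cite{SY}.

\begin{lm}\label{doub}
Let $\alpha=K+1$ and $F(u)=e^{-u^2/(4K)}-\alpha e^{8K\alpha}e^{-u^2}$. For any progressively measurable $a$, the law $\pi$ of $\xi_T$ satisfies
\begin{equation}\label{Fineq}
\int F\Big(\frac{\zeta-z}r\Big)\pi(d\zeta)\le\Big(\frac{r^2}T\Big)^\alpha\qquad\forall z\in\R,\ r>0.
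\end{equation}
Any probability measure satisfying \eqref{Fineq} obeys, for every $\kappa>1$ and every interval $I$,
\begin{equation}\label{Iineq}
\pi(\kappa I)\le C_{\kappa,K}\big(\pi(I)+(|I|^2/T)^\alpha\big).
\end{equation}
\end{lm}

\begin{proof}
For $e^{-u^2/(4K)}$ the bracket in \eqref{drift} is at most $(2\alpha-\frac{u^2}{4K})e^{-u^2/(4K)}\le2\alpha\1_{\{u^2\le8K\alpha\}}$. For $e^{-u^2}$ it is at least $2e^{-u^2}$. So $\tau^{-\alpha}F(u)$ is a supermartingale, and \eqref{Fineq} follows from $F\le1$. There is $u_0$ with $F>0$ for $|u|\ge u_0$. Hence $F\ge c\1_{\{|u|\le\kappa u_0\}}-C\1_{\{|u|<u_0\}}$, which gives \eqref{Iineq}.
\end{proof}

\begin{lm}\label{loc}
Let $m\ne0$ be a locally finite measure on $\R$ with $m(2I)\le Dm(I)$ for all intervals $I$. There are $K,k,C$, depending only on $D$, such that for each $T>0$ some strategy gives $\xi_T$ the law proportional to $e^{\theta z-kz^2/(2T)}m(dz)$, for some $|\theta|\le C/\sqrt T$.
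\end{lm}

\begin{proof}
Let $\pi_{\tau,\theta}$ be the probability measure proportional to $e^{\theta z-\tau z^2/2}m(dz)$, with mean $\bar z(\tau,\theta)$ and variance $V(\tau,\theta)=\partial_\theta\bar z$. The weight is a Gaussian with center $\theta/\tau$ and width $\tau^{-1/2}$. By doubling, the $m$-mass of intervals about the center grows at most polynomially, and both intervals $\theta/\tau\pm\tau^{-1/2}[1,2]$ have $\pi_{\tau,\theta}$-mass at least $c$. Therefore
$$|\bar z-\theta/\tau|\le C\tau^{-1/2},\qquad c_1\le\tau V\le C_1.$$
Put $k=c_1^2$ and $\tau_0=k/T$, and choose $\theta_0$ with $\bar z(\tau_0,\theta_0)=0$. Then $|\theta_0|\le C\sqrt{\tau_0}$.

For $\tau\ge\tau_0$ solve the Lipschitz equation $d\theta=\bar z\,d\tau+d\widetilde B_\tau$, where $\widetilde B$ is a Brownian motion. By It\^o's formula, the density $p$ of $\pi_{\tau,\theta_\tau}$ with respect to $m$ satisfies $dp(z)=(z-\bar z)p(z)d\widetilde B$. So $\int g\,d\pi_{\tau,\theta_\tau}$ is a martingale for bounded $g$, and $d\bar z=Vd\widetilde B$. Since $V\le C_1/\tau$, the mean $\bar z$ converges as $\tau\to\infty$, and its limit has law $\pi_{\tau_0,\theta_0}$. After the time change $\tau=k/(T-t)$, the process $\xi=\bar z$ has $a_t=(\tau V)^2/k\in[1,C_1^2/c_1^2]$.
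\end{proof}

\begin{lm}\label{conc}
Let $K>1$. There is $\kappa<1$ with the following property. For $T$ in a compact subset of $(0,\infty)$, $|z|\le1$ and small $\eta>0$, some strategy achieves $\PP\{|\xi_T-z|\le\eta\}\ge c\eta^\kappa$.
\end{lm}

\begin{proof}
Let $\bar a=(K+1)/2$, $k=(K-1)/2$ and $F_0=e^{-u^2/(2\bar a)}$. Then $\bar aF_0''+uF_0'+F_0=0$ and $F_0''=(u^2-\bar a)F_0/\bar a^2$. Take $G\in C_c^\infty$ with $G=G'=0$ and $G''=1$ at $\pm\sqrt{\bar a}$, and put $F=F_0+\epsilon G$. For small $\epsilon>0$ we have $F>0$ and
$$\bar aF''+k|F''|+uF'+F=\epsilon(\bar aG''+uG'+G)+k|F''|\ge2c_0F$$
for some $c_0\in(0,1)$. Indeed, the first term on the right is at least $\epsilon/2$ on a fixed neighborhood of $\pm\sqrt{\bar a}$, and the second dominates elsewhere.

Let $a(u)=\bar a+k\,s(F''(u)/F(u))$, where $s$ is the sign function made linear on a small interval about $0$. This is a Lipschitz function with values in $[1,K]$, and $aF''+uF'+(1-c_0)F\ge0$. Use it as a feedback. By \eqref{drift} with $2\alpha=1-c_0$,
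$$\E F\big((\xi_T-z)/r\big)\ge cr^{1-c_0}.$$
Take $r=\eta^{1+c_0}$. Since $F$ is bounded and has Gaussian tails, the claim follows with $\kappa=1-c_0^2$.
\end{proof}

\begin{lm}\label{hold}
For every $\kappa>0$ there are $K$, $r_1\ge1$ and an integer $T_0$ such that the following holds for all $h$. If $|X_0-x|\le h$, a feedback $I\le a_t\le KI$ in \eqref{adm} achieves $\PP\{|X_L-\varphi_L(x)|\le r_1h\}\ge e^{-\kappa L}$ for all multiples $L$ of $T_0$.
\end{lm}

\begin{proof}
The drift of $Y_t=(X_t-\varphi_t(x))/h$ is at most $\|Db\|_\infty|Y_t|$ in norm. Use $a=I+pYY'$ for $|Y|\le r_2$, truncated radially beyond, with $p=4\|Db\|_\infty+8$. For $V=(1+|Y|^2)^{1/4}$ we have $|Y||\nabla V|\le V/2$ and $Y'D^2V\,Y=-V/4+O(1)$. So $V$ has drift at most $C_0-V$ in this ball, with $C_0$ independent of $r_2$.

Choose $r_1\ge1$ with $V(r_1)\ge8C_0$, and $T_0\ge\max\{3,\kappa^{-1}\log2\}$. Let $|Y_0|\le r_1$. The probability of reaching $|Y|=r_2$ by time $T_0$ is at most $(V(r_1)+C_0T_0)/V(r_2)$, which is below $1/4$ for large $r_2$. The probability of not doing so and having $|Y_{T_0}|>r_1$ is at most $1/8+e^{-3}<1/4$. So $|Y_{T_0}|\le r_1$ with probability at least $1/2$. Iterate.
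\end{proof}

\section{Three Classes of Attractors}\label{sec:4}
Let $\Lambda$ be an attracting set and $U$ a sufficiently small trapping neighborhood. We consider three hypotheses. The first implies each of the other two.

\begin{asp}\label{a1}
$\Lambda$ is a hyperbolic attractor with $\dim E^u=1$.
\end{asp}

\begin{asp}\label{a2}
$\Lambda$ is singular hyperbolic: it has a dominated splitting $E^s\oplus E^{cu}$ with $\dim E^{cu}=2$, where $E^s$ is uniformly contracted and area in $E^{cu}$ is uniformly expanded. Equilibria are allowed.
\end{asp}

\begin{asp}\label{a3}
$\Lambda$ contains no equilibrium and has a dominated splitting $E^{cs}\oplus E^u$, where $E^u\ne0$ is uniformly expanded and has arbitrary dimension.
\end{asp}

We first linearize \eqref{adm} under Assumption \ref{a2}. The field $b$ lies in $E^{cu}$ on $\Lambda$, and $E^s$ extends to an invariant bundle on $U$ \cite{AP,AM}, which is H\"older continuous by domination. The determinant of the map induced by $D\varphi_t$ on $\R^d/E^s$ is a H\"older cocycle that grows exponentially. Average its logarithmic derivative over a long orbit segment and extend the result to $\R^d$. This gives a H\"older function $\chi$ with $0<\lambda\le\chi\le\bar\lambda$ such that
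\begin{equation}\label{area}
\|{\wedge^2}D\varphi_t(x)\|\asymp J_t(x):=\exp\int_0^t\chi(\varphi_r(x))dr,\qquad x\in U,\ t\ge0.
\end{equation}
Area in any plane close to $E^{cu}$ is multiplied by a factor comparable to $J_t(x)$. For a process starting at $x\in U$ we write
$$y_t=\varphi_t(x),\quad A(r,t)=D\varphi_{t-r}(y_r),\quad Z_t=h\int_0^tA(r,t)dM_r,\quad S_t=\int_0^t\chi(X_r)dr,\quad\gamma=\lambda/8.$$

\begin{lm}\label{lin}
Let $\rho=hJ_N\le1$, $u\le N$ and $\beta\in(0,1)$. Suppose that
\begin{equation}\label{speed}
|b(y_t)|\ge\beta e^{-\gamma(N-t)},\qquad0\le t\le u.
\end{equation}
Put $w_t=hJ_te^{3\gamma(N-t)}\le\rho e^{-5\gamma(N-t)}$ and $\Xi=1+\sup_{t\le u}|Z_t|/w_t$. Then
\begin{equation}\label{Abound}
\|A(r,t)\|\le Ce^{2\gamma(N-t)}J_t/J_r,\qquad r\le t\le u,
\end{equation}
and $\E\Xi^2\le C$. On the event $\{\Xi\rho\le c\}$,
$$|X_t-y_t|\le2\Xi w_t,\qquad|X_t-y_t-Z_t|\le C\Xi^2\rho w_t,\qquad t\le u.$$
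The constants depend only on $\beta$, $K$ and the flow.
\end{lm}

\begin{proof}
Let $b_t=b(y_t)$. For a unit vector $v$ write $A(r,t)v=n_t+\theta_tb_t$ with $n_t\perp b_t$. Since $A(r,t)b_r=b_t$, \eqref{area} gives $|n_t||b_t|\le CJ_t/J_r$. The variational equation gives $|\dot\theta_t|\le2\|Db\|_\infty|n_t|/|b_t|$. Hence
$$\|A(r,t)\|\le\frac{CJ_t}{J_r|b_t|}+\frac C{|b_r|}+C\int_r^t\frac{J_s}{J_r|b_s|^2}ds.$$
Now \eqref{Abound} follows from \eqref{speed}, because $J_s\le J_te^{-8\gamma(t-s)}$. By \eqref{Abound} and Doob's inequality, the supremum of $|Z_t|^2/w_t^2$ over $[j,j+1]\cap[0,u]$ has mean at most $Ce^{-2\gamma(N-j)}$. Summing over $j$ gives $\E\Xi^2\le C$.

We have $X_t-y_t=Z_t+\int_0^tA(r,t)O(|X_r-y_r|^2)dr$. As long as $|X_r-y_r|\le2\Xi w_r$, the integral is at most
$$C\Xi^2hJ_te^{2\gamma(N-t)}\int_0^thJ_re^{6\gamma(N-r)}dr\le C\Xi^2\rho w_t.$$
This is at most $\Xi w_t/2$ if $\Xi\rho\le c$. By continuity both bounds hold up to time $u$.
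\end{proof}

On the same event, H\"older continuity of $\chi$, with exponent $\vartheta$ say, gives
\begin{equation}\label{clock}
|S_t-\log J_t|\le C(\Xi\rho)^\vartheta,\qquad t\le u.
\end{equation}

\subsection*{Case 1: one unstable direction}
Let Assumption \ref{a1} hold. Then \eqref{speed} always holds with a fixed $\beta$. For $y\in\Lambda$ and a unit vector $e\in E^u_y$, the strong unstable curve through $y$ has an \emph{affine parametrization} $\Phi_{y,e}:\R\to\Lambda$; see \cite{KK}. It is $C^2$ with locally uniform bounds, depends continuously on $(y,e)$, and satisfies
$$\Phi_{y,e}(0)=y,\qquad\partial_z\Phi_{y,e}(0)=e,\qquad\varphi_t(\Phi_{y,e}(z))=\Phi_{\varphi_t(y),\,D\varphi_te/|D\varphi_te|}\big(|D\varphi_te|z\big).$$
On arcs of bounded length, ratios of affine lengths are uniformly comparable to ratios of arclengths.

Fix a small $r_0$. A \emph{box} is a homeomorphism $\Psi$ of $(-r_0,r_0)\times Y$ onto an open subset of $\Lambda$ such that each $\Psi(\cdot,q)$ parametrizes a strong unstable arc, called a plaque, by arclength. A finite measure $\mu$ on $\Lambda$ is \emph{$u$-doubling} if for each box there is $D$ such that
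\begin{equation}\label{udoub}
\mu(\Psi(2I\times Y_0))\le D\mu(\Psi(I\times Y_0))
\end{equation}
for all Borel $Y_0\subset Y$ and all intervals with $2I\subset(-r_0,r_0)$. Equivalently, almost all conditional measures on plaques are doubling with a common constant.

For $x\in U$ choose a unit vector $v_0$ close to $E^u$ and put $v_t=A(0,t)v_0$. Then $|v_t|\asymp J_t$. Let $\omega_t$ be the covector at $y_t$ that vanishes on $E^s\oplus\R b$ and has $\omega_t(v_t)=1$. Given $R\ge1$, define $N$ by $hJ_N=R$, and set
\begin{equation}\label{xi}
\ell_t=h|v_N|\omega_t,\qquad\xi_t=\int_0^t\ell_r\,dM_r,\qquad\text{so that}\quad|\ell_t|\asymp R/J_t.
\end{equation}
In the deterministic clock $\int_0^t|\ell_r|^2dr$, the process $\xi$ has the form considered in Section \ref{sec:3}, with total time $T\asymp R^2$.

\begin{lm}\label{macro}
Fix $R\ge1$ and $T_1>0$. There is a choice of $(y,e)$, depending only on $x$, $h$ and $R$, such that as $h\to0$,
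$$\sup_{0\le t\le T_1}\big|X_{N+t}-\varphi_t(\Phi_{y,e}(\xi_N))\big|\to0\quad\text{in probability},$$
and $S_N-\log J_N$ is bounded in probability. Both statements are uniform in $x\in U$ and in the admissible process.
\end{lm}

\begin{proof}
Since $N\to\infty$, the pair $(y_N,v_N/|v_N|)$ is within $o(1)$ of a pair $(y,e)$ with $y\in\Lambda$ and $e\in E^u_y$. For each $h$ we may take it from a finite set. Fix a large $T_2$, and put $N'=N-T_2$ and $\rho=hJ_{N'}\le Re^{-\lambda T_2}$.

The derivative of the flow is bounded on $E^s\oplus\R b$, so $A(r,t)=v_t\otimes\omega_r+O(1)$. Since $h\sqrt N\to0$ and $\xi_N-\xi_{N'}\to0$ in $L^2$, we get $Z_{N'}=\xi_Nv_{N'}/|v_N|+o(1)$ in probability. Lemma \ref{lin} on $[0,N']$ and Taylor's formula for $\Phi$ give
$$X_{N'}=y_{N'}+\xi_Nv_{N'}/|v_N|+O(\rho^2)+o(1)=\varphi_{-T_2}(\Phi_{y,e}(\xi_N))+O(\rho^2)+o(1),$$
where the implied constants are bounded in probability. By bounded distortion, $\varphi_{T_2}$ enlarges this error by a factor $O(1/\rho)$. Apply \eqref{close}, let $h\to0$, and then let $T_2\to\infty$. The second statement follows from \eqref{clock} on $[0,N']$ and the boundedness of $\chi$.
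\end{proof}

\begin{lm}\label{tile}
Let $\mu$ be a $u$-doubling invariant probability measure on $\Lambda$. There is $D_*$ such that for every continuous $g$ there are a number $\bar g\ge\int g\,d\mu$ and measures $m_{y,e}$ on $\R$ with the following properties. They are doubling with constant $D_*$, they give mass $\asymp1$ to unit intervals, and for each $Z>0$,
$$\lim_{t\to\infty}\ \sup_{y,e}\int_{-Z}^Z\sup_{T\ge t}\Big|\frac1T\int_0^Tg(\varphi_r(\Phi_{y,e}(z)))dr-\bar g\Big|\,m_{y,e}(dz)=0.$$
\end{lm}

\begin{proof}
Cover $\Lambda$ by finitely many boxes. The forward and backward Birkhoff averages of $g$ agree $\mu$-a.e., and the latter are constant on plaques. So there is a plaque $P$, with doubling conditional measure $m_P$, on which the forward average is $m_P$-a.e.\ equal to a constant $\bar g\ge\int g\,d\mu$.

The interior of $P$ contains a point whose forward orbit is dense in $\Lambda$. Hence there is $s_1$ such that every unstable arc of length $r_0$ is carried by a local weak stable holonomy onto an arc lying well inside some $\varphi_s(P)$, $0\le s\le s_1$. These holonomies have bounded Jacobians, so in dimension one they are uniformly bi-Lipschitz.

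For $j\in\Z$ let $I_j=[j-1,j+1]$. Move $\Phi_{y,e}(I_j)$ by the flow until it has length $r_0$, and apply such a holonomy. Pull $(\varphi_s)_*m_P$ back to $I_j$ and normalize it to a probability measure $m_j$. By bounded distortion, $m_j$ is doubling on $I_j$ and $m_j(I)\ge c|I|^p$ for all intervals $I\subset I_j$. These constants depend only on $\mu$ and the flow. Define
$$m_{y,e}(dz)=\sum_j\dist(z,\R\setminus I_j)^p\,m_j(dz).$$
Let $I$ have center $z$ and radius $r\le1/8$. Using the integer nearest to $z$, we find $m_{y,e}(I)\ge cr^p$. At most three terms contribute to $m_{y,e}(2I)$. If $\dist(z,\R\setminus I_j)\ge4r$, the $j$th weight varies on $2I$ by a factor at most $3^p$, and the term is at most $Cm_{y,e}(I)$. Otherwise the term is at most $(6r)^p$. For $r\ge1/8$ we have $m_{y,e}(I)\asymp r$. This proves doubling.

For $|j|\le Z+1$, the flow times above are bounded, and the subarcs of $P$ that occur have $m_P$-mass bounded below. Orbits related by the holonomy approach each other exponentially, up to a bounded time shift. The last claim therefore follows from a.e.\ convergence of the averages on $P$.
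\end{proof}

\begin{thm}\label{thm1}
Let Assumption {\rm\ref{a1}} hold.
\begin{enumerate}[\rm(a)]
\item The restriction to $\Lambda$ of any limit measure of any $K$-family is $u$-doubling.
\item For every $u$-doubling invariant probability measure $\mu$ on $\Lambda$ there are $K$ and an isotropic $K$-family with $\mu^\delta\to\mu$ as $\delta\to0$.
\item If $\sup\{\|a_\delta(x)-a_\delta(\bar x)\|:|x-\bar x|\le\sqrt\delta\}\to0$, then the restriction in {\rm(a)} is a multiple of the SRB measure.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $X$ be the stationary solution of \eqref{sde}, and let $\mu^\delta\to\mu$ along a sequence. Fix $R$ and put $t=\lambda^{-1}\log(2R/h)$. Let $s$ be the first time at which $hJ_{t-s}(X_s)=R$. This is a stopping time in $(0,t)$. A process starting in $U_2$ stays in $U$ up to time $t$ with probability tending to one. So the event $E=\{X_s\in U\}$ satisfies $\liminf\PP(E)\ge\mu(\Lambda)$.

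On $E$ apply Lemma \ref{macro} conditionally on $\F_s$, and let $\pi$ be the conditional law of $\xi_N$. The triples $(y,e,\pi)$ range over a compact set. Any limit of the measures $\PP(\{X_t\in\cdot\}\cap E)$ is carried by $\Lambda$, is at most $\mu$, and has mass at least $\mu(\Lambda)$. Passing to a subsequence, we obtain
\begin{equation}\label{mix}
\mu|_\Lambda=\int(\Phi_{y,e})_*\pi\ \Pi_R(dy,de,d\pi).
\end{equation}
Here $\Pi_R$ has mass at most one, and almost every $\pi$ has second moment at most $CR^2$ and satisfies \eqref{Fineq} with $T=cR^2$.

Fix a box, sets $I,Y_0$ as in \eqref{udoub}, and $Z>1$. The plaques lying on the curve $\Phi_{y,e}$ correspond to disjoint intervals of $\R$. Let $l_j$ be the lengths of those that meet $[-ZR,ZR]$. Then $\max_jl_j/R\to0$ as $R\to\infty$, uniformly in $(y,e)$. To see this, flow backward until $\Phi_{y,e}([-2ZR,2ZR])$ has length $r_0$. The time needed tends to infinity, so the plaques shrink to length $o(1)$, while ratios of affine lengths are unchanged.

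On each plaque, $I$ corresponds to an affine interval $\tilde I$, and $2I$ to a subset of $\kappa\tilde I$, where $\kappa$ depends only on the flow. Sum \eqref{Iineq} over the plaques above $Y_0$, and use Chebyshev's inequality outside $[-ZR,ZR]$. This gives
$$\mu(\Psi(2I\times Y_0))\le C_{\kappa,K}\,\mu(\Psi(I\times Y_0))+C\sup_{y,e}\sum_j(l_j/R)^{2\alpha}+CZ^{-2}.$$
For large $R$ we have $\sum_jl_j\le4ZR$, and $2\alpha>1$. Letting $R\to\infty$ and then $Z\to\infty$ proves (a).

(c) On bounded time intervals $|X_t-y_t|/h$ is bounded in probability, so $a_\delta(X_t)-a_\delta(y_t)\to0$ in probability. Since $\ell_t$ decays exponentially, $\xi_N-\int_0^N\ell_ta_\delta(y_t)^{1/2}dW_t\to0$ in $L^2$. Thus almost every $\pi$ in \eqref{mix} is a nondegenerate Gaussian law. The invariant measure $\mu|_\Lambda$ then has absolutely continuous conditional measures on plaques, which characterizes the multiples of the SRB measure.

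(b) Let $K_1$ be the constant of Lemma \ref{loc} for $D_*$, and let $K$ be as in Lemma \ref{flux}(ii). We claim that for each $g\in C_c(\R^d)$ and $\epsilon>0$, and all small $h$, some isotropic admissible process has an occupation limit $\nu^h$ with
\begin{equation}\label{claim}
\int g\,d\nu^h\ge\int g\,d\mu-C\epsilon,
\end{equation}
where $C$ does not depend on $\epsilon$. This suffices. Indeed, map the isotropic part of $\cS_h$ into $\R^k$ by integrating $k$ test functions. The images are convex. If they stayed away from the image of $\mu$ along a sequence $h\to0$, a limit of separating unit vectors would contradict \eqref{claim}. So some isotropic elements of $\cS_h$ converge to $\mu$, and Lemma \ref{markov} gives the family.

\emph{The process.} Fix a large $n$. Define stopping times $\tau_k$ and $t_k$ by
$$S_{\tau_k}=kn,\qquad S_{t_k}=kn+\log(1/h).$$
The intensity on the block $[\tau_k,\tau_{k+1})$ is used to influence the path on $[t_k,t_{k+1}]$. Suppose that $X_{\tau_k}=x\in U_2$, and shift $\tau_k$ to $0$. Take $R=1$ in \eqref{xi}, and $(y,e)$ from Lemma \ref{macro}. Let $\hat a_t\in[1,K_1]$ be the strategy of Lemma \ref{loc} for $m_{y,e}$. It is run in the clock $\int_0^t|\ell_r|^2dr$, $t\le N$, and driven by $\int_0^t\ell_rdW_r$. If $X_{\tau_k}\notin U_2$, put $\hat a_t=1$. On the block use
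$$a_t=(1-\phi(X_t))\hat a_t+\phi(X_t)K,$$
where $\phi$ is a smooth cutoff equal to $0$ on $U_1$ and to $1$ outside $U$.

\emph{One block.} Consider a block starting in $U_2$. Below, ``with high probability'' refers to $h\to0$ followed by $n\to\infty$. Let $\xi^*=\int_0^N\ell_t\sqrt{\hat a_t}\,dW_t$ be the value that the strategy would produce if it were continued up to time $N$. By Lemma \ref{loc}, its law is at most $Ce^{-cz^2}m_{y,e}(dz)$.

With high probability, $X$ stays in $U_1$ during the block and the block ends at a time at which $J_t\ge e^{n-1}$. By \eqref{xi}, it follows that $|\xi_N-\xi^*|\le e^{-n+\sqrt n/2}$ with high probability, whatever intensity is used later.

Put $q=\Phi_{y,e}(\xi^*)$, and define $T_q$ by $\log J_{T_q}(q)=n-\sqrt n$. By bounded distortion, the orbits of $q$ and $\Phi_{y,e}(\xi_N)$ are with high probability within $e^{-\sqrt n/3}$ on $[0,T_q]$. By Lemma \ref{macro}, $X_{N+t}$ is then within $2e^{-\sqrt n/3}$ of $\varphi_t(q)$ on that interval, and $|S_N-\log(1/h)|\le\sqrt n$. Hence, with high probability, $[t_k,t_{k+1}]$ differs from $[N,N+T_q]$ by a set of length $O(\sqrt n)$. Both intervals always have length $\asymp n$. Lemma \ref{tile} now shows that for large $n$ and then small $h$,
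\begin{equation}\label{window}
\E\Big[\int_{t_k}^{t_{k+1}}(g(X_t)-\bar g)dt\ \Big|\ \F_{\tau_k}\Big]\ge-\epsilon n\qquad\text{on }\{X_{\tau_k}\in U_2\}.
\end{equation}

\emph{Summation.} A block starting outside $U_2$ spends its first unit of time outside $U_4$ with conditional probability at least $1/2$. By Lemma \ref{flux}(ii), the frequency of such blocks tends to zero with $h$. The frequency of all blocks is at most $\bar\lambda/n$. The intervals $[t_k,t_{k+1}]$ tile a half-line, and $t_k-\tau_k$ is bounded for fixed $h$. Summing \eqref{window} over the $k$ with $\tau_k\le T$ gives \eqref{claim}.
\end{proof}

\subsection*{Case 2: singular hyperbolic attractors}
In the remaining two cases we make the process visit a thin set too often. Let $F$ be a compact set on which $b\ne0$. The flow box theorem gives closed balls $O_1,\dots,O_k$, smooth functions $\psi_j$ on $O_j$ with $b'\nabla\psi_j=0$, and $r_*>0$, with the following property. For $y\in F$ and $v\in\R^d$ there is $j$ such that $O_j$ contains the ball of radius $2r_*$ about $y$, and
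\begin{equation}\label{psi}
|D\psi_j(y)v|\ge c|v\wedge b(y)|.
\end{equation}
Given a probability measure $\mu$ and $\varrho,\eta>0$, consider the closed set
\begin{equation}\label{strips}
H=\bigcup_{j\le k}\big\{x\in O_j:\dist(\psi_j(x),\theta+\varrho\Z)\le\eta\varrho\big\}.
\end{equation}
Averaging over $\theta\in[0,\varrho]$, we can choose $\theta$ so that $\mu(H)\le2k\eta$. We say that $X$ \emph{hits} at time $t$ if, for some $j$, $X_t$ is at distance at least $r_*$ from the complement of $O_j$ and $\psi_j(X_t)$ is within $\eta\varrho/2$ of $\theta+\varrho\Z$. By \eqref{close}, a hit is followed, with probability tending to one as $h\to0$, by a stay in $H$ of length $t_*$. Here $t_*\in(0,1]$ does not depend on $\eta$ or $\varrho$.

\begin{thm}\label{thm2}
Let Assumption {\rm\ref{a2}} hold and let $K>1$. Let $\mu$ be a probability measure on $\Lambda$ that gives no mass to the equilibria. Then there is an isotropic $K$-family of which $\mu$ is not a limit measure.

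More precisely, $\mu$ has a weak neighborhood $\cN$ with the following property. Let $a^0:\R^d\to[1,K]$ be smooth and let $V_0$ be a closed neighborhood of $\Lambda$. For all small $h$, some isotropic admissible process with $a_t=a^0(X_t)$ for $X_t\notin V_0$ has no occupation limit in $\cN$.
\end{thm}

\begin{proof}
By Lemma \ref{markov} it suffices to prove the second statement. Let $\epsilon_0>0$ be small, depending only on the flow. Choose a small $\beta$ such that $F_0=\{|b|\le2\sqrt\beta\}$ has $\mu(F_0)<\epsilon_0$, and take $F=U\cap\{|b|\ge\beta\}$. Next choose $\eta$ small, and then $\rho$ much smaller. Define $H$ with $\varrho=\rho$, and let
$$\cN=\{\nu:\ \nu(\R^d\setminus\operatorname{int}U)<\epsilon_0,\ \nu(F_0)<\epsilon_0,\ \nu(H)<3k\eta\}.$$
Let $V=U_T\subset\operatorname{int}V_0$, with $T$ so large that $b(x)$ lies in a plane close to $E^{cu}$ whenever $x\in V$ and $|b(x)|\ge\sqrt\beta$. Define $N=N(x)$ by $hJ_N(x)=\rho$. Call $x$ \emph{good} if $x\in V$, $|b(x)|\ge\sqrt\beta$, and \eqref{speed} holds with $u=N$.

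\emph{Step 1: an attempt from a good point.} There is a unit vector $v$ with $|A(0,N)v\wedge b(y_N)|\ge cJ_N$. Choose $\psi=\psi_j$ by \eqref{psi} for $y_N$ and $A(0,N)v$, and put
$$\ell_t=\rho^{-1}h\,D\psi(y_N)A(t,N),\qquad\xi_t=\int_0^t\ell_rdM_r.$$
Then $|\ell_t|\ge c$ on $[0,1]$, and $|\ell_t|\le Ce^{-\lambda t}$ by \eqref{Abound}. Choose $|z|\le1$ with $\psi(y_N)+\rho z\in\theta+\rho\Z$. Let $L=\lceil C_1\log(1/\eta)\rceil$ with $C_1$ large.

On $[0,L]$ use the strategy of Lemma \ref{conc} in the clock $\int_0^t|\ell_r|^2dr$, so that $|\xi_L-z|\le\eta/8$ with probability at least $c\eta^\kappa$. Blend it with $a^0$ by a cutoff, so that it is unchanged near $V$ and equals $a^0$ outside $V_0$. This changes the probability by $o(1)$. Whatever intensity is used afterwards, $|\xi_N-\xi_L|\le\eta/8$ with conditional probability at least $1/2$. Outside an event of probability $C\sqrt\rho$ we have $\Xi\le\rho^{-1/4}$, and then Lemma \ref{lin} and \eqref{clock} give
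$$\psi(X_N)=\psi(y_N)+\rho\xi_N+O(\rho^{3/2}),\qquad|S_N-\log(\rho/h)|\le1.$$
Thus, with probability at least $c\eta^\kappa$, the attempt \emph{succeeds}: the last inequality holds, $X$ hits at time $N$, and $X$ stays in $H$ on $[N,N+t_*]$. The constant $c$ does not depend on $\eta$, $\rho$, $V_0$ or $a^0$.

The process starts an attempt at every integer time at which it is at a good point and no attempt is in progress. An attempt is in progress for $L$ units of time. At all other times $a_t=a^0(X_t)$. Suppose that this process has occupation limits $\nu^h\in\cN$ along a sequence $h\to0$.

\emph{Step 2: good times have frequency at least $1/2$.} Suppose first that $X_s\notin V$ or $|b(X_s)|<\sqrt\beta$. With conditional probability at least $1/2$, the process then spends a time $c$ outside $\varphi_2(V)$ or in $F_0$, where $c$ depends only on the flow. Limits of $\nu^h$ give no mass to $U\setminus\Lambda$. So these integer times have frequency at most $C\epsilon_0+o(1)$.

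At any other integer time $s$ that is not good, consider the deterministic orbit of $X_s$. Let $u\le N$ be the first time of equality in \eqref{speed}, and put $l_s=\gamma(N-u+1)/\|Db\|_\infty$. The function $\log|b(y_t)|$ is $\|Db\|_\infty$-Lipschitz and $\beta$ is small. Hence $u\ge l_s$, and $|b(y_t)|\le\sqrt\beta$ on $[u-l_s,u]$. Lemma \ref{lin} applies on $[0,u]$. Call $s$ \emph{marked} if the corresponding $\Xi$ is at most $\rho^{-1/4}$. This has conditional probability at least $1/2$. For marked $s$ and $t\in I_s:=[s+u-l_s,s+u]$,
$$X_t\in F_0,\qquad|S_t-S_s-\log(\rho/h)|\le Cl_s.$$
Since $\chi\ge\lambda$, the intervals $I_s$ and $I_{\tilde s}$ can meet only if $|s-\tilde s|\le C_2(l_s+l_{\tilde s})$. Here $C_2$ depends only on the flow.

Among the intervals $[s-C_2l_s,s+C_2l_s]$ with marked $s$ up to a given time, select a disjoint subfamily whose triples cover them all. The corresponding $I_s$ are disjoint. So the number of marked times is at most $C$ times the time spent in $F_0$, up to a boundary term that is bounded for fixed $h$. Altogether, the times that are not good have frequency at most $C\epsilon_0+o(1)$, with $C$ independent of $\beta$. This is below $1/2$ by the choice of $\epsilon_0$.

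\emph{Step 3: counting.} Attempts have frequency at least $1/(2L)$. A successful attempt started at $s$ has $|S_{s+N}-S_s-\log(\rho/h)|\le1$, and starting times are at least $L$ apart. Hence the stays in $H$ of different successful attempts are disjoint. Therefore
$$\nu^h(H)\ge\frac{c\,\eta^\kappa}{\log(1/\eta)}>3k\eta$$
if $\eta$ was chosen small enough. This contradicts $\nu^h\in\cN$.
\end{proof}

\subsection*{Case 3: unstable bundles of any dimension}
When $\dim E^u>1$ the norm of $D\varphi_t$ is no longer multiplicative, and nonlinear terms can overtake the linear one. We replace Lemma \ref{lin} by a counting argument for high derivatives.

\begin{thm}\label{thm3}
Let Assumption {\rm\ref{a3}} hold. There is $K$ such that, for every probability measure $\mu$ on $\Lambda$, some $K$-family does not have $\mu$ as a limit measure.
\end{thm}

\begin{proof}
Let $f=\varphi_1$. A sequence $x_j=f(x_{j-1})+\zeta_j$ with $x_0\in U$ and sufficiently small jumps $\zeta_j$ stays in $U$. Put $A_{j,n}=Df(x_{n-1})\cdots Df(x_j)$. These matrices preserve and uniformly expand a cone about $E^u$, which is transverse to $b$. By domination, $\|A_{j,n}\|$ is comparable to the norm of its restriction to any plane of dimension $\dim E^u$ in the cone. Hence there is $\gamma>0$, fixed anew for this proof, such that
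\begin{equation}\label{early}
\|A_{j,n}\|\le Ce^{-2\gamma j}\|A_{1,n}\|,\qquad1\le j\le n.
\end{equation}
Take $K,r_1,T_0$ from Lemma \ref{hold} with $\kappa=\gamma/2$. Call a jump sequence \emph{moderate} if $|\zeta_j|\le hRe^{\gamma j}$ for all $j\ge1$. By \eqref{close} we can fix $R\ge r_1$ such that the jumps $X_{s+j}-f(X_{s+j-1})$ of any admissible process are moderate with conditional probability at least $9/10$ given $\F_s$.

\emph{Step 1: most times are sensitive.} Given $x\in\R^d$ and any sequence $\zeta$, let $\mathcal P$ be the set of jump sequences
$$(\zeta_j+2hRe^{\gamma j}z_j)_{j\ge1},\qquad|z|_\infty:=\sup_j|z_j|\le1.$$
Let $G_n(z)$ be the resulting point $x_n$ when $x_0=x$. For an integer $r$ put
$$[G_n]=\max_{1\le i\le r}\ \sup_{|z|_\infty\le1}\|D^iG_n(z)\|,$$
with operator norms relative to $|\cdot|_\infty$. We have $[G_n]\ge2hRe^{\gamma n}$. So the chain rule gives
\begin{equation}\label{growth}
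[G_{n+1}]\le C_0[G_n]\quad\text{if }[G_n]\le\rho,\qquad C_0=\|Df\|_\infty+e^\gamma+1,
\end{equation}
provided $\rho$ is small in terms of $r$. Since $C_0$ does not depend on $r$, we can fix $r\ge2$ with $C_0^{11}e^{-\gamma r}<1$, and then a small $\rho$.

Let $n=n(x,\zeta)$ be the first integer with $[G_n]\ge\rho$. For small $h$ we have $[G_n]\le C_0\rho$ and $n\asymp\log(1/h)$. On the unit ball of any normed space, Taylor's formula and Markov's inequality for polynomials give
$$\sup\|D^iG\|\le\epsilon\sup\|D^rG\|+C_{\epsilon,r}\sup\|DG\|,\qquad1\le i<r,$$
with constants independent of the space. Choose $c_1>0$ so that $\sup\|DG_n\|<c_1\rho$ forces $\sup\|D^iG_n\|\le C_0e^{-\gamma r}\rho$ for $1\le i<r$. Call $(x,\zeta)$ \emph{sensitive} if $\sup\|DG_n\|\ge c_1\rho$.

Along any path, apply this construction at each integer time $s$ to $X_s$ and the actual future jumps. Write $G^s_m$ for the maps, and put $t(s)=s+n$. Then
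$$G^{s+1}_{m-1}(z)=G^s_m(0,e^{-\gamma}z),$$
so passing from $s$ to $s+1$ multiplies the bound on the $i$th derivative by at most $e^{-\gamma i}$. In particular $t(s+1)\ge t(s)$. If time $s$ is not sensitive, then $[G^{s+1}_{n-1}]\le C_0e^{-\gamma r}\rho$, and \eqref{growth} gives $t(s+1)\ge t(s)+10$. But $t(s)-s$ is bounded for fixed $h$. So on every path the times that are not sensitive have upper density at most $1/10$.

Call $x\in U$ \emph{good} if $(x,\zeta)$ is sensitive for some moderate $\zeta$. This is a property of $x$ alone. If the occupation limits of admissible processes converge to $\mu$, the frequency of integer times with $X_s\notin U$ tends to zero. The good times then have frequency at least $1/2$ for small $h$.

\emph{Step 2: an attempt from a good point.} Select such a $\zeta$, and the other data below, measurably in $x$. The set $\mathcal P$ is a product set and contains all moderate sequences. Its jumps up to time $n$ are $O(\rho)$. Since $\partial_{z_j}G_n=2hRe^{\gamma j}A_{j,n}$, \eqref{early} gives
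\begin{equation}\label{sens}
\sup_{\mathcal P}h\|A_{j,n}\|\le C\rho e^{-2\gamma j},\qquad\sup_{\mathcal P}h\|A_{1,n}\|\ge c\rho.
\end{equation}
By the first bound, changing the jumps of index at least $j$ within $\mathcal P$ moves $x_n$ by at most $C\rho e^{-\gamma j}$. By the second bound and \eqref{psi} with $F=U$, one of the functions $\psi$ has $|\partial_{z_1}(\psi\circ G_n)|\ge c\rho$ at some point. The second derivatives of $\psi\circ G_n$ are $O(\rho)$. So $\psi\circ G_n$ varies by at least $2c_2\rho$ along a segment in the variable $z_1$.

Now set all jumps of index greater than $j_0$ equal to zero, where $j_0$ is a large constant. The variation along the segment is still at least $c_2\rho$. Define $H$ by \eqref{strips} with $\varrho=c_2\rho$. We obtain a sequence in $\mathcal P$, without jumps after time $j_0$, for which $\psi(x_n)\in\theta+\varrho\Z$. Its point $x^*=x_{j_0}$ satisfies $|x^*-f^{j_0}(x)|\le Ch$.

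Use $a_t=I$ on $[0,j_0]$. Then $(X_{j_0}-f^{j_0}(x))/h$ is asymptotically Gaussian with covariance $\asymp I$, so $|X_{j_0}-x^*|\le h$ with probability at least $c$. Next use Lemma \ref{hold} for a time $L=\gamma^{-1}\log(1/\eta)+O(1)$. With conditional probability at least $e^{-\gamma L/2}$ we get $|X_{j_0+L}-f^L(x^*)|\le r_1h$. The subsequent jumps are moderate with conditional probability at least $9/10$.

On these events, consider the sequence that follows the chosen $x_j$ for $j<j_0+L$ and equals $X_j$ from then on. Its jumps belong to $\mathcal P$. Hence $|X_n-x_n|\le C\rho e^{-\gamma L}$, and $X$ hits at time $n$ if the $O(1)$ term in $L$ is large enough. The attempt \emph{succeeds} if all this happens and $X$ stays in $H$ on $[n,n+t_*]$. This has probability at least $c\sqrt\eta$, with $c$ independent of $\eta$.

\emph{Step 3: counting.} Start attempts as in Theorem \ref{thm2}, each lasting $j_0+L$, and use $a_t=I$ at other times. Suppose that a successful attempt at time $s$ and an attempt at time $\tilde s\ge s+j_0+L$ aim at the same integer time. Follow the sequence just described for the first attempt up to time $\tilde s$, and continue with any jumps from the set $\mathcal P$ of the second. The result belongs to the set $\mathcal P$ of the first, because $e^{\gamma L}\ge3$. The two bounds in \eqref{sens} then give $c\le Ce^{-2\gamma L}$, which is false for small $\eta$.

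So successful attempts give disjoint stays in $H$. If occupation limits $\nu^h$ converged to $\mu$ along a sequence, we would get
$$2k\eta\ge\mu(H)\ge\limsup\nu^h(H)\ge\frac{c\sqrt\eta}{\log(1/\eta)},$$
which is false for small $\eta$. Lemma \ref{markov} completes the proof.
\end{proof}

\section{Applications to Axiom A Flows and to Other Noise Models}\label{sec:5}
The first application concerns flows with finitely many hyperbolic attractors whose basins have dense union. This is the case for Axiom A flows. In $\R^3$ every hyperbolic attractor has $\dim E^u\le1$.

\begin{thm}\label{thm4}
Suppose that the basins of the hyperbolic attractors $\Lambda_1,\dots,\Lambda_m$ have dense union.
\begin{enumerate}[\rm(a)]
\item Let $\dim E^u\le1$ on each $\Lambda_i$. A probability measure is a limit measure of a $K$-family for some $K$ if and only if it is invariant, is carried by $\bigcup\Lambda_i$, and is $u$-doubling on each $\Lambda_i$ with $\dim E^u=1$. Each such measure is the limit of an isotropic family. These measures include all H\"older equilibrium states of the $\Lambda_i$, and they are dense among the invariant probability measures on $\bigcup\Lambda_i$.
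\item Let $m=1$, with $\dim E^u$ arbitrary. All $K$-families, for all $K$, have one and the same limit if and only if $\Lambda_1$ is an equilibrium or a limit cycle.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Necessity follows from Lemma \ref{flux}(i) and Theorem \ref{thm1}(a). A measure on one $\Lambda_i$ is obtained from Theorem \ref{thm1}(b), or from Lemma \ref{flux}(ii) if $\Lambda_i$ is an equilibrium or a cycle. Convex combinations are obtained from Lemma \ref{markov}.

Consider the equilibrium state of a H\"older function $g$ with pressure $P$. Its conditional measures have the Gibbs property \cite{Ha}: an arc $I$ in a plaque, with $y\in I$ and $|\varphi_t(I)|\asymp1$, has mass comparable to $\exp\int_0^t(g(\varphi_r(y))-P)dr$. The same $y$ and $t$ serve for $I$ and $2I$, so the state is $u$-doubling. For a periodic orbit $\Gamma$, the equilibrium states of $-n\dist(\cdot,\Gamma)$ converge to the measure on $\Gamma$ as $n\to\infty$. Measures on periodic orbits are dense among the invariant measures of $\Lambda_i$ \cite{Sg}.

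(b) By Lemma \ref{flux}(i), all limit measures are carried by $\Lambda_1$. An equilibrium or a cycle carries only one invariant probability measure. In every other case Theorem \ref{thm3} applies.
\end{proof}

For instance, on a strange attractor as in (a), the measure of maximal entropy is a zero-noise limit. The measure on a periodic orbit of that attractor can be approximated by zero-noise limits but is never one itself, since a doubling measure on a plaque has full support.

The dependence of the coefficient on $\delta$ is not essential to the instability. Let $\mathcal A_K$ be the set of Borel functions $a:\R^d\to[1,K]$, with the topology of local convergence in measure. It is completely metrizable.

\begin{thm}\label{thm5}
Let $\Lambda$, $\mu$ and $K>1$ be as in Theorem {\rm\ref{thm2}}, and let $\Lambda$ have Lebesgue measure zero. There is a neighborhood $\cN_1$ of $\mu$ such that the following holds for every $a$ in a residual subset of $\mathcal A_K$. Along some sequence $\delta\to0$, no stationary law of
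$$dX=b(X)dt+\sqrt{\delta a(X)}\,dW$$
belongs to $\cN_1$.
\end{thm}

\begin{proof}
Take a closed neighborhood $\cN_1\subset\cN$ of $\mu$. Let $\mathcal O_n$ be the interior of the set of $a$ for which, for some $\delta<1/n$, no solution of \eqref{fp} lies in $\cN_1$.

Fix $\delta$ and a smooth $a$, and let $a_j\to a$ in $\mathcal A_K$. Probability solutions of \eqref{fp} for $a_j$ are tight, and their densities are bounded in $L^{d/(d-1)}_{\rm loc}$ \cite[Section 1.5]{BKRS}. So their limits solve \eqref{fp} for $a$, and they converge to the invariant measure for $a$. Thus a smooth $a$ belongs to $\mathcal O_n$ as soon as its invariant measure is outside $\cN_1$ for some $\delta<1/n$.

Apply Theorem \ref{thm2} with $V_0$ of small volume, and then Lemma \ref{markov}. This shows that such coefficients approximate every smooth $a^0$. Hence each $\mathcal O_n$ is dense, and Baire's theorem applies.
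\end{proof}

Finally we return to rapid switching. Given an isotropic $K$-family, choose $0<s_1<1$ and $s_2>K$, as close to $1$ and $K$ as desired. Consider
\begin{equation}\label{switch}
dX^{\eps,\delta}(t)=b(X^{\eps,\delta}(t))dt+\sqrt{\delta s_{\alpha(t)}}\,dW(t),
\end{equation}
where $\alpha(t)\in\{1,2\}$ jumps with the state-dependent rates
$$q_{12}(x)=\frac{a_\delta(x)-s_1}\eps,\qquad q_{21}(x)=\frac{s_2-a_\delta(x)}\eps.$$
The noise is additive in each regime, the rates are uniformly comparable to $1/\eps$, and the averaged equation is \eqref{ode}.

\begin{thm}\label{thm6}
There is $\eps_0(\delta)>0$ such that, if $\eps\le\eps_0(\delta)$, the $x$-marginals of the invariant measures of \eqref{switch} have the same limit points as $\mu^\delta$ when $\delta\to0$. In particular, the conclusions of Theorem {\rm\ref{thm1}(b)} and of the first part of Theorem {\rm\ref{thm2}} can be achieved by \eqref{switch}.
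\end{thm}

\begin{proof}
Fix $\delta$. The invariant measures are tight as $\eps\to0$. Let $(\nu_1,\nu_2)$ be a limit. Apply the stationarity equation to $\eps g(x)\1_{\{\alpha=1\}}$ and let $\eps\to0$. This gives $(a_\delta-s_1)\nu_1=(s_2-a_\delta)\nu_2$, that is, $s_1\nu_1+s_2\nu_2=a_\delta(\nu_1+\nu_2)$. Applying it to $g(x)$ then shows that $\nu_1+\nu_2$ solves \eqref{fp} with coefficient $a_\delta$. So $\nu_1+\nu_2=\mu^\delta$, and the claim follows.
\end{proof}

This lies in the regime $\delta/\eps\to\infty$, the third case of \cite{NDY}, except that the rates there do not depend on the state.

\section{An Example}\label{sec:6}
Consider the Lorenz field
$$b(x)=\big(10(x_2-x_1),\ 28x_1-x_2-x_1x_3,\ x_1x_2-\tfrac83x_3\big)',$$
modified outside a large ball so that Assumption \ref{asp0} holds. By Tucker's theorem \cite{Tu}, it has a singular hyperbolic attractor $\Lambda$ with a unique SRB measure $\mu_{\rm SRB}$, which gives no mass to the origin; see also \cite{AP}. The attractor has zero volume, because $\operatorname{div}b=-41/3$ near it.

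Take $K=1.01$. By Theorem \ref{thm2}, there are smooth intensities $1\le a_\delta\le1.01$ for which the invariant measures of
$$dX=b(X)dt+\sqrt{\delta a_\delta(X)}\,dW$$
stay outside a fixed neighborhood of $\mu_{\rm SRB}$ for all small $\delta$. By Theorem \ref{thm5}, convergence to $\mu_{\rm SRB}$ also fails for a generic measurable intensity $1\le a\le1.01$ that does not depend on $\delta$. By Theorem \ref{thm6}, it fails for suitable rapid switching between two additive noises with variances $0.99\,\delta$ and $1.02\,\delta$. By contrast, if a flow has a hyperbolic stable limit cycle with dense basin, Theorem \ref{thm4}(b) shows that every $K$-family selects the occupation measure of the cycle, however large $K$ is.

\end{document}
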